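\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\eps}{\epsilon}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Hi}{\mathbf{H}}
\newcommand{\An}{\mathsf{A}}
\newcommand{\Bn}{\mathsf{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}

\title{The Optimal Lifespan for a Burgers-Hilbert Equation in Scale-Invariant Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to numerical constants, the shortest lifespan of solutions of the inviscid Burgers-Hilbert equation with prescribed scale-invariant size. Suppose that the data and their Hilbert transform have slope at most $a$, and that the data have norm at most $b\ge a$ in the Besov space $\dot B^1_{\infty,1}$. The shortest lifespan is of the order $(ab)^{-1}$ if $ab\le1$, and of the order $\min\{a^{-1},(ab)^{-1/3}\}$ if $ab\ge1$. In particular, the cubically nonlinear lifespan found by Hunter and Ifrim holds at critical regularity, and it depends only logarithmically on the Sobolev norm. The proof follows the slope of the solution across scales along particle paths.
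\end{abstract}

\begin{keywords}
Burgers-Hilbert equation, lifespan, critical regularity, wave breaking, normal forms.
\end{keywords}

\begin{AMS}
35B44, 35L67, 37L65, 76B47.
\end{AMS}

\section{Introduction}
This paper concerns the time of existence for the Burgers-Hilbert initial value problem
\begin{equation}
u_t+\eps uu_x=\Hi[u],\qquad u(0,x)=u_0(x),
\label{bh}
\end{equation}
where $u$ is real-valued, $x\in\Rl$, $\eps\ne0$, and
\[
\Hi[u](x)=\mathrm{p.v.}\frac1\pi\int\frac{u(y)}{x-y}\,dy .
\]
The equation describes small displacements of a vorticity discontinuity \cite{BH,HMSZ,MW}. Hunter and Ifrim \cite{HI} proved that if $u_0\in H^2(\Rl)$ and $\eps$ is small, then the solution exists for $|t|\le k\eps^{-2}$, where $k$ depends on $\|u_0\|_{H^2}$. Hunter, Ifrim, Tataru and Wong \cite{HITW} gave a second proof, with uniform Sobolev bounds, and remarked that it extends to $H^s$ for $s>3/2$.

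The rescaling $u\mapsto\lambda u(t,x/\lambda)$ preserves both \eq{bh} and the lifespan. We therefore measure the data by
\[
\An(u_0)=\|u_0'+i\Hi[u_0']\|_{L^\infty},\qquad
\Bn(u_0)=\sum_{l\in\mathbb Z}\|\Delta_lu_0'\|_{L^\infty},
\]
where $\Delta_l$ is the Littlewood-Paley projection to frequencies of size $2^l$. Thus $\Bn$ is the norm of $\dot B^1_{\infty,1}$. One has $\An\le C\Bn$, but $\Bn/\An$ can be arbitrarily large. For $0<a\le b$ we define
\[
\T(a,b)=\begin{cases}
(ab)^{-1}&\text{if } ab\le1,\\
(ab)^{-1/3}&\text{if } ab\ge1 \text{ and } a^2\le b,\\
a^{-1}&\text{if } a^2\ge b .
\end{cases}
\]
Equivalently, $\T=\max\{(ab)^{-1},\min\{a^{-1},(ab)^{-1/3}\}\}$. Our main result states that this is the shortest lifespan over the whole range of parameters.

\begin{theorem}
\label{th:main}
There are numerical constants $k,K>0$ with the following property. Let $0<A\le B$, $\eps\ne0$, and $\T=\T(|\eps|A,|\eps|B)$.

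{\rm (i)} If $u_0\in L^2(\Rl)$, $\An(u_0)\le A$ and $\Bn(u_0)\le B$, then \eq{bh} has a unique solution
\[
u\in C\left(I^\eps;L^2(\Rl)\right),\qquad u_x\in L^\infty(I^\eps\times\Rl),
\]
on $I^\eps=[-k\T,k\T]$. If also $u_0\in H^s(\Rl)$ with $s>3/2$, then $u\in C(I^\eps;H^s)\cap C^1(I^\eps;H^{s-1})$.

{\rm (ii)} There is a Schwartz function $u_0$ with $\An(u_0)\le A$ and $\Bn(u_0)\le B$ such that the slope of the solution becomes unbounded at a time $0<T_s\le K\T$.
\end{theorem}

For fixed $A$ and $B$, the shortest lifespan passes through three regimes as $|\eps|$ increases. It is cubically nonlinear, of the order $\eps^{-2}(AB)^{-1}$, until $|\eps|=(AB)^{-1/2}$. It is then of the order $|\eps|^{-2/3}(AB)^{-1/3}$, and for $|\eps|\ge B/A^2$ it is the Burgers time $(|\eps|A)^{-1}$. The middle regime is visible only if $B\gg A$.

Part (i) gives an $\eps^{-2}$ lifespan for data in $H^2$, in $H^s$ with $s>3/2$, in the critical space $B^{3/2}_{2,1}$, and in $L^2\cap C^{1,\nu}$ with $\nu>0$. It also improves the dependence on the data.

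\begin{corollary}
\label{cor}
Let $s>3/2$ and $0\ne u_0\in H^s(\Rl)$. For every $\eps\ne0$, the $H^s$-solution of \eq{bh} exists for
\[
|t|\le\frac{k_s}{\eps^2\An(u_0)^2\log\left(2+\|u_0\|_{H^s}/\An(u_0)\right)},
\]
where $k_s>0$ depends only on $s$.
\end{corollary}

To see this, use $\T(a,b)\ge(ab)^{-1}$ and sum the Bernstein bounds
\[
\|\Delta_lu_0'\|_{L^\infty}\le C\min\{\An(u_0),2^{-\nu|l|}\|u_0\|_{H^s}\},\qquad \nu=\min\{3/2,s-3/2\}.
\]
By part (ii), no positive lower bound in terms of $\eps$ and $\An(u_0)$ alone is possible. Our proof does, however, allow some data with $\Bn(u_0)=\infty$.

\begin{theorem}
\label{th:interp}
Suppose that $u_0=\sum_mu^m$ in $L^2(\Rl)$ and $\sum_m\sqrt{\An(u^m)\Bn(u^m)}\le\sigma$. There is a numerical constant $k>0$ such that, if $0<|\eps|\sigma\le k$, then \eq{bh} has a unique solution in the class of Theorem~\ref{th:main}{\rm (i)} for $|t|\le k(\eps\sigma)^{-2}$.
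\end{theorem}

An example is a sum of wave packets of frequency $2^l$, width $2^{-l}$ and slope $l^{-2/3}$, centered at $x=l$ for $l\ge1$, and grouped according to $2^m\le l<2^{m+1}$.

Two difficulties arise in the proof. First, $\dot B^1_{\infty,1}$ is a natural critical space for transport equations with singular integrals \cite{V}, but the energy estimates of \cite{HI,HITW} are not available in it, and estimates in this norm alone cannot distinguish $AB$ from $B^2$. Second, the breaking criteria of \cite{BNR,CCG,SW,Y} require data that are large in a scale-invariant sense, whereas part (ii) includes data of arbitrarily small slope.

The key idea is to regard the difference quotient of $u+i\Hi[u]$ at a particle, as a function of the scale, as a curve in the complex plane. This curve lies in a disc of radius $A$ and has length $O(B)$. Up to a smaller or comparable error, the area it sweeps out gives the mean rate at which neighboring particles are compressed. The area is $O(AB)$, which leads to part (i). For part (ii) we let the curve wind around a circle. If the winding is slow in $\log|x|$, the equation reduces to a Goursat problem, for which we find an exact Riccati identity.

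Our starting point is an equation for particle paths due to Castro, C\'ordoba and Gancedo \cite{CCG}. The sums over scales are discrete Young integrals \cite{Yo}, estimated in a norm given by the $J$-method of real interpolation \cite{BL}. Elgindi \cite{E} used profiles that vary slowly in $\log|x|$ to simplify a nonlocal equation in his work on the Euler equations. The last step of the breaking argument adapts the method of Saut and Wang \cite{SW}; see also \cite{BNR}. Enhanced lifespans in Sobolev spaces have been proved for fractional KdV equations \cite{EW} and for perturbations of periodic traveling waves of \eq{bh} \cite{CCZ}.

Theorem~\ref{th:main} identifies the worst case. The data in part (ii) depend on $\eps$, and we do not control their Sobolev norms. In particular, we do not show that the logarithm in Corollary~\ref{cor} is optimal, or that every nonzero profile breaks on the cubic time-scale.

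\section{Proof of the Lower Bound}
\label{sec:lower}

Replacing $u$ by $\eps u$, we take $\eps=1$ from now on and write $a=|\eps|A$, $b=|\eps|B$. The symmetry $u(t,x)\mapsto u(-t,-x)$ lets us restrict to $t\ge0$.

Since $\Hi$ is skew-adjoint and commutes with derivatives, the local theory is that of the Burgers equation \cite{K,KP}. Data in $H^s$, $s>3/2$, have a unique local solution in $C_tH^s\cap C^1_tH^{s-1}$, which continues as long as $\|u_x\|_{L^\infty}$ is bounded. Two Lipschitz $L^2$-solutions satisfy
\[
\frac d{dt}\|u-\tilde u\|_{L^2}^2\le\left(\|u_x\|_{L^\infty}+\|\tilde u_x\|_{L^\infty}\right)\|u-\tilde u\|^2_{L^2},
\]
and mollification does not increase $\An$ or $\Bn$. Theorems~\ref{th:main}(i) and \ref{th:interp} therefore follow from an \textit{a priori} bound on $\|u_x\|_{L^\infty}$ for smooth solutions, by which we mean solutions in $C_tH^s$ for every $s$.

\subsection{Lagrangian equations}
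For an interval $I=[x,y]$ we write
\[
f[I]=f[x,y]=\frac{f(y)-f(x)}{y-x}.
\]
Let $h=\Hi[u]$, and let $X(t,\alpha)$ solve $X_t=u(t,X)$ with $X(0,\alpha)=\alpha$. Define
\[
Q_n(x)=\int_\Rl u[x,y]^n\,dy\quad(n=2,3),\qquad D=\frac{Q_2}{2\pi}.
\]
The first of the following identities is from \cite{CCG}.

\begin{lemma}
\label{lem:lag}
Smooth solutions satisfy
\[
X_{ttt}+X_t=D\circ X,\qquad (D\circ X)_t=-\frac2{3\pi}\,Q_3\circ X .
\]
\end{lemma}

\begin{proof}
We have $X_{tt}=h\circ X$ and
\[
h_t+uh_x=-u+u\Hi[u_x]-\Hi[uu_x]=-u+\frac1\pi\int\frac{(u(x)-u(y))u_y(y)}{x-y}\,dy .
\]
After an integration by parts, the last term is $D$.

If $x$ and $y$ both move with the flow, then $u[x,y]$ changes at the rate $h[x,y]-u[x,y]^2$ and $dy$ at the rate $u_y\,dy$. Hence
\[
2\pi(D_t+uD_x)=\int\left(2u[x,y]h[x,y]-2u[x,y]^3+u[x,y]^2u_y(y)\right)dy .
\]
The function $y\mapsto u[x,y]+ih[x,y]$ lies in the Hardy space of the upper half-plane, so its square has integral zero. This removes the first term. An integration by parts shows that the third term contributes $\frac23Q_3$.
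\end{proof}

Our unknowns are the following functions of time and of an interval $I$ of labels:
\[
J=X[I],\qquad q=u[X(I)],\qquad p=h[X(I)],\qquad \gamma=D[X(I)],\qquad Z=q+ip .
\]
Taking difference quotients in Lemma~\ref{lem:lag}, we get
\begin{gather}
J_t=qJ,\qquad J_{tt}=pJ,\qquad Z_t=-iZ-qZ+i\gamma,
\label{odeZ}\\
J_{ttt}+J_t=\gamma J,\qquad (\gamma J)_t=-\frac2{3\pi}Q_3[X(I)]\,J .
\label{odeJ}
\end{gather}

\subsection{Increments across scales}
We call $(I,I')$ a \emph{$j$-pair} if $I\subset I'$ and $2^{j-1}\le|I|\le|I'|\le2^j$. For a function $g$ of intervals, we write $\delta g=g(I)-g(I')$, and we let $\omega_j(g)$ be the supremum of $|\delta g|$ over all $j$-pairs. In formulas that involve $\delta$, the other factors are evaluated at $I$. We also use the chain of intervals
\[
I_j=I_j(\alpha)=[\alpha,\alpha+2^j],
\]
in which $(I_j,I_{j+1})$ is a $(j+1)$-pair. A bound for $|Z|$, or an upper or lower bound for $J$, on all these chains holds on every interval: let $j\to-\infty$ and average.

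For a function $f$ on $\Rl$ one has
\begin{equation}
\omega_j(f[\,\cdot\,])\le C\min\{2^j\|f''\|_{L^\infty},\,2^{-j}\|f\|_{L^\infty}\}.
\label{omegaf}
\end{equation}
It follows that, for a smooth solution, all the interval functions used below are continuous in time with respect to the norm $\sup|g|+\sum_j\omega_j(g)$. Applying \eq{omegaf} to the Littlewood-Paley pieces of $u_0+i\Hi[u_0]$, we get
\begin{equation}
\sup|Z(0)|\le\An(u_0),\qquad \sum_j\omega_j(Z(0))\le C\Bn(u_0).
\label{init}
\end{equation}

We set $\beta_j=\sum_l2^{-|l-j|/4}\omega_l(Z)$ and define
\begin{equation}
R_1=-\pi p,\qquad R_2=2\pi(\gamma+qp),\qquad R_3=Q_3[X(I)]-3q^2R_1-3qR_2 .
\label{defR}
\end{equation}
These functions tend to zero as $|I|\to\infty$, and so does $Z$.

\begin{lemma}
\label{lem:inc}
Suppose that $\Lambda^{-1}\le J\le\Lambda$ at some time. Then, at that time, every $j$-pair satisfies
\begin{equation}
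\delta R_2=4\pi p\,\delta q+O(\beta_j^2),\qquad
\delta R_3=-\frac92R_2\,\delta q+O\left(|p|\beta_j^2+\beta_j^3\right),
\label{incR}
\end{equation}
with constants depending only on $\Lambda$.
\end{lemma}

\begin{proof}
Integrals in this proof are taken symmetrically at infinity. Write $\beta=\beta_j$. Let $\hat I$ be either member of the pair, let $X(\hat I)=[x_1,x_2]$, and let $x_0$ be the left endpoint of $X(I)$. For $\nu=0,1,2$ put
\[
e_\nu(y)=u[x_\nu,y]-q(\hat I).
\]
We have $\int u[x,y]\,dy=-\pi h(x)$. Expanding $Q_2[X(\hat I)]$ and $Q_3[X(\hat I)]$ in powers of $q(\hat I)$ and comparing with \eq{defR}, we find that
\begin{equation}
R_n(\hat I)=\int_\Rl\frac{e_2^n-e_1^n}{x_2-x_1}\,dy,\qquad n=1,2,3 .
\label{Rint}
\end{equation}

Two nested intervals can be joined by a chain that uses at most one $l$-pair for each $l$ between their scales. Join $\hat I$, and the preimage under $X$ of the interval between $x_\nu$ and $y$, to their union in this way. Only indices with $|l-j|\le C+|\log_2(2^{-j}|y-x_\nu|)|$ occur, so
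\begin{equation}
|e_\nu(y)|\le C\beta\left(\frac{|y-x_\nu|}{2^j}+\frac{2^j}{|y-x_\nu|}\right)^{1/4}.
\label{ebound}
\end{equation}
Let $w=y-x_0$. By \eq{ebound}, the region $|w|\le4\Lambda2^j$ contributes $O(\beta^n)$ to \eq{Rint}. Outside this region we use the divided-difference identities
\[
\frac{e_2(y)-e_1(y)}{x_2-x_1}=\frac{e_2(y)}{y-x_1},\qquad
e_\nu(y)-e_0(y)=\frac{x_\nu-x_0}{w}\left(e_\nu(y)-e_\nu(x_0)\right).
\]
The second identity gives $|e_\nu-e_0|\le C\beta(2^{-j}|w|)^{-3/4}$. The first then gives
\[
\frac{e_2^n-e_1^n}{x_2-x_1}=\frac{ne_0^n}{w}+O\left(\beta^n2^{-j}(2^{-j}|w|)^{n/4-2}\right).
\]
The error is integrable because $n\le3$. Thus
\[
R_n(\hat I)=nG_n(q(\hat I))+O(\beta^n),\qquad
G_n(s)=\int_{|w|>4\Lambda2^j}\left(u[x_0,y]-s\right)^n\frac{dy}{w}.
\]
The polynomials $G_n$ are the same for both members of the pair, and they satisfy $G_1'=0$, $G_2'=-2G_1$, $G_3'=-3G_2$. Hence
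\[
\delta R_2=-4G_1\delta q+O(\beta^2),\qquad
\delta R_3=-9G_2(q)\,\delta q-9G_1(\delta q)^2+O(\beta^3).
\]
Since $G_1=-\pi p+O(\beta)$, $2G_2(q)=R_2+O(\beta^2)$ and $|\delta q|\le\beta$, this proves \eq{incR}.
\end{proof}

The first equation in \eq{incR} may be written as
\begin{equation}
\delta\gamma=p\,\delta q-q\,\delta p+O(\beta_j^2).
\label{area}
\end{equation}
Using this in \eq{odeZ}, we get $\delta Z_t=-i\,\delta Z-2q\,\delta Z+O(\beta_j^2)$, or
\begin{equation}
\partial_t\left(e^{it}J^2\,\delta Z\right)=O(\beta_j^2).
\label{master}
\end{equation}

\begin{lemma}
\label{lem:rep}
Let $a_0=\sup_j\omega_j(Z(0))$ and $b_0=\sum_j\omega_j(Z(0))$. Suppose that $\Lambda^{-1}\le J\le\Lambda$ on $[0,T]$ and that $a_0T$ is sufficiently small in terms of $\Lambda$. Then $\sum_j\omega_j(Z(t))\le Cb_0$ on $[0,T]$, and
\begin{equation}
Z(t,I_j)=e^{-it}\sum_{l\ge j}\frac{Z(0,I_l)-Z(0,I_{l+1})}{J(t,I_l)^2}+O(ta_0b_0),
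\label{rep}
\end{equation}
with constants depending only on $\Lambda$.
\end{lemma}

\begin{proof}
By \eq{master},
\[
\omega_j(Z(t))\le\Lambda^2\omega_j(Z(0))+C\int_0^t\beta_j^2\,dt' .
\]
The supremum and the sum of the $\beta_j$ are bounded by constant multiples of those of the $\omega_j(Z)$. Taking the supremum over $j$ and using continuity, we get $\beta_j\le Ca_0$. Summing over $j$ and using Gronwall's inequality, we get $\sum_j\beta_j\le Cb_0$. Now integrate \eq{master} for the pairs $(I_l,I_{l+1})$ and sum over $l\ge j$.
\end{proof}

\subsection{Short times}
\begin{proposition}
\label{prop:short}
There is a numerical constant $c>0$ such that, if $\An(u_0)\le a$ and $\Bn(u_0)\le b$, then $|Z|\le C(a+ab)$ for $0\le t\le c\min\{1,a^{-1},(ab)^{-1/3}\}$.
\end{proposition}

\begin{proof}
Assume that $1/2\le J\le2$ up to time $t$. By \eq{init}, Lemma~\ref{lem:rep} applies with $a_0\le2a$ and $b_0\le Cb$. Since $(\log J)_t=q$, we have
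\[
\sum_l\left|J(t,I_l)^{-2}-J(t,I_{l+1})^{-2}\right|\le Ctb .
\]
We sum by parts in \eq{rep} and use $|Z(0)|\le a$ to get $|Z(t)|\le C(a+tab)$. Then $J_{tt}=pJ$ and $|J_t(0)|\le a$ imply that
\[
|J-1|\le at+Cat^2+Cabt^3\le\frac14
\]
if $c$ is small. The assumption on $J$ therefore persists.
\end{proof}

\subsection{Long times}
For a sequence $g=(g_j)$ of bounded functions of $\alpha$, let
\[
|g|_0=\sup_j\|g_j\|_{L^\infty},\qquad |g|_1=|g|_0+\sum_j\|g_j-g_{j+1}\|_{L^\infty}.
\]
For $|g|_1<\infty$, and for a numerical sequence $\omega\in\ell^1$, we define
\[
|g|_*=\inf\sum_m\left(|g^m|_0|g^m|_1\right)^{1/2},\qquad
|\omega|_\#=\inf\sum_m\left(\|\omega^m\|_{\ell^\infty}\|\omega^m\|_{\ell^1}\right)^{1/2},
\]
where the infima are over finite decompositions $g=\sum g^m$ and $\omega=\sum\omega^m$. These are norms, with $|g|_0\le|g|_*\le|g|_1$ and $\|\omega\|_{\ell^2}\le|\omega|_\#\le\|\omega\|_{\ell^1}$. Moreover, $|\omega|_\#$ is monotone in the absolute values of the entries.

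For an interval function $g$ with $\sup|g|+\sum\omega_j(g)<\infty$, we put $g_j(\alpha)=g(I_j(\alpha))$ and
\[
\|g\|=|(g_j)|_*+|(\omega_j(g))|_\# .
\]
Every interval forms a $j$-pair with some $I_j(\alpha)$, so
\begin{equation}
\sup|g|+\Big(\sum_j\omega_j(g)^2\Big)^{1/2}\le2\|g\|,\qquad
\|g\|^2\le C\sup|g|\Big(\sup|g|+\sum_j\omega_j(g)\Big).
\label{normcomp}
\end{equation}

\begin{lemma}
\label{lem:young}
We have $\|fg\|\le C\|f\|\|g\|$. If $R(I)\to0$ as $|I|\to\infty$ and $|\delta R-f\,\delta g|\le\eta_j$ for every $j$-pair, then
\[
\|R\|\le C\Big(\|f\|\|g\|+\sum_j\eta_j\Big).
\]
\end{lemma}

\begin{proof}
The terms involving $|\cdot|_\#$ are controlled by
\[
\omega_j(fg)\le\sup|f|\,\omega_j(g)+\sup|g|\,\omega_j(f),\qquad
\omega_j(R)\le\sup|f|\,\omega_j(g)+\eta_j .
\]
For sequences $f,g$, let $S(f,g)_j=\sum_{l\ge j}f_l(g_l-g_{l+1})$. Then
\begin{align*}
|fg|_0&\le|f|_0|g|_0,& |fg|_1&\le|f|_0|g|_1+|f|_1|g|_0,\\
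|S(f,g)|_0&\le2|f|_1|g|_0,& |S(f,g)|_1&\le2|f|_0|g|_1,
\end{align*}
where the third inequality follows from summation by parts. Taking geometric means, we see that $|fg|_*$ and $|S(f,g)|_*$ are at most $2(|f|_0|f|_1|g|_0|g|_1)^{1/2}$. By bilinearity, they are at most $2|f|_*|g|_*$. Finally, summing the increments of $R$ along a chain gives $|(R_j)-S(f,g)|_1\le2\sum\eta_j$.
\end{proof}

\begin{proposition}
\label{prop:long}
There is a numerical constant $c>0$ such that, if $\|Z(0)\|\le\sigma\le c$, then $\|Z(t)\|\le C\sigma$ for $0\le t\le c\sigma^{-2}$.
\end{proposition}

\begin{proof}
Let $V=JZ=J_t+iJ_{tt}$. Assume that $\|V\|\le3\sigma$ and $\|J-1\|\le c_0$ up to time $t$, where $c_0$ is a small numerical constant. Then $1/2\le J\le2$. The identity $1/J=1+(1-J)/J$ and the product estimate give $\|1/J\|\le C$. Hence
\[
\|q\|+\|p\|\le C\sigma,\qquad \sum_j\beta_j^2\le C\sigma^2 .
\]
Applying Lemma~\ref{lem:young} to the two equations in \eq{incR} in turn, we get $\|R_2\|\le C\sigma^2$ and $\|R_3\|\le C\sigma^3$. By \eq{defR} and \eq{odeJ}, it follows that
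\[
\|\gamma J\|\le C\sigma^2,\qquad \|(\gamma J)_t\|\le C\sigma^3 .
\]
The first equation in \eq{odeJ} implies that
\begin{equation}
\partial_t\left(e^{it}(V-\gamma J)\right)=-e^{it}(\gamma J)_t,\qquad
\partial_t\left(J+\operatorname{Im}V\right)=\gamma J .
\label{nf}
\end{equation}
Integrating from $V(0)=Z(0)$ and $J(0)=1$, we get
\[
\|V\|\le\sigma+C\sigma^2+Ct\sigma^3\le2\sigma,\qquad \|J-1\|\le C\sigma+Ct\sigma^2\le\frac{c_0}2
\]
if $c$ is small. The assumptions therefore persist.
\end{proof}

By \eq{init} and \eq{normcomp}, $\|Z(0)\|\le C\sqrt{\An(u_0)\Bn(u_0)}$. Proposition~\ref{prop:long} thus proves Theorem~\ref{th:main}(i) when $ab$ is less than a small numerical constant. In the remaining cases $\T(a,b)\le C\min\{1,a^{-1},(ab)^{-1/3}\}$, and we use Proposition~\ref{prop:short}. Theorem~\ref{th:interp} follows from Proposition~\ref{prop:long} and the triangle inequality, applied to mollified partial sums of $\sum u^m$.

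\section{Proof of the Upper Bound}
\label{sec:upper}

We construct data with $\An\le Ca$ and $\Bn\le Cb$ whose solution breaks by the time $C\T(a,b)$. This proves Theorem~\ref{th:main}(ii), since $\T(a/C,b/C)\le C^2\T(a,b)$.

\subsection{A Goursat problem}
Let $z:[0,\Theta]\to\mathbb C$ be a piecewise smooth curve with $z(0)=0$. We consider positive solutions $Y(t,\theta)$ of
\begin{equation}
\partial_\theta\log Y=\re\left(z'(\theta)\Gamma\right),\qquad
\Gamma(t,\theta)=\int_0^t\frac{e^{-it'}\,dt'}{Y(t',\theta)^2},\qquad Y(t,0)=1 .
\label{goursat}
\end{equation}
For each $T$, this is an ordinary differential equation in $\theta$ for $\log Y\in C[0,T]$, and its solution continues as long as $\Gamma$ is bounded. The solution is smooth in $t$, satisfies $Y(0,\theta)=1$, and obeys
\begin{equation}
\partial_t\log Y(t,\theta)=\re\left(e^{-it}\int_0^\theta\frac{z'(\theta')\,d\theta'}{Y(t,\theta')^2}\right),
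\label{goursat2}
\end{equation}
which is the continuous form of \eq{rep}. We first let $z$ run around a circle.

\begin{lemma}
\label{lem:circle}
There is a numerical constant $L\ge1$ with the following property. If $z'=-re^{i\theta}$, where $r>0$, and
\[
\Theta_0\ge1,\qquad T\Theta_0\ge L^4,\qquad r^2T\Theta_0\min\{1,T^2\}=1,
\]
then \eq{goursat} has no positive solution on $[0,LT]\times[0,L\Theta_0]$.
\end{lemma}

\begin{proof}
Suppose that there is one. Then $\psi=-\log Y$ is smooth, vanishes on both axes, and solves
\[
\psi_{t\theta}=r\cos(t-\theta)e^{2\psi}.
\]
This problem is symmetric in $t$ and $\theta$. We may therefore assume that the rectangle is $[0,LS]\times[0,LS']$, where $S=\min\{T,\Theta_0\}$ and $S'=\max\{T,\Theta_0\}$. With $\tau=\min\{1,S\}$, we have $r^2\tau^2SS'=1$ and $S'\ge L^2$.

Differentiating the equation, we find that
\[
\partial_\theta\left(\psi_{tt}-\psi_t^2\right)=-r\sin(t-\theta)e^{2\psi}=-\partial_t\left(\psi_{\theta\theta}-\psi_\theta^2\right).
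\]
We integrate this identity over $[0,t]\times[0,\theta]$, using $\psi_t(0,\theta)=r\sin\theta$ and $\psi_\theta(t,0)=r\sin t$. The result is
\begin{equation}
(\partial_t+\partial_\theta)(\psi-\psi_0)=\int_0^t\psi_t(t',\theta)^2\,dt'+\int_0^\theta\psi_\theta(t,\theta')^2\,d\theta',
\label{riccati}
\end{equation}
where $\psi_0=4r\sin\frac t2\sin\frac\theta2\cos\frac{t-\theta}2$ satisfies $(\partial_t+\partial_\theta)\psi_0=r(\sin t+\sin\theta)$. Since $\psi_0$ also vanishes on the axes, $\psi\ge\psi_0$. On the rectangle, $|\psi_0|\le4rL\tau\le4/L$, so $e^{2\psi}\ge1/2$ if $L$ is large.

Let $P(t)=\int_0^{S'}\psi_\theta(t,\theta)^2\,d\theta$ and $0\le t\le S$. If $\theta$ is within $1/2$ of $t+\tau/2$ modulo $2\pi$, then
\[
\psi_\theta(t+\tau,\theta)-\psi_\theta(t,\theta)=r\int_t^{t+\tau}\cos(t'-\theta)e^{2\psi}\,dt'\ge\frac{r\tau}4 .
\]
These $\theta$ fill a subset of $[0,S']$ of measure at least $S'/4\pi$. Hence $P(t)+P(t+\tau)\ge r^2\tau^2S'/128\pi$.

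Now consider $f(s)=(\psi-\psi_0)(s,S'+s)$ for $0\le s\le(L-1)S$. By \eq{riccati}, $f'\ge P$, so $f$ is nondecreasing and
\[
f(2S)\ge\frac12\int_0^S\left(P(t)+P(t+\tau)\right)dt\ge c_1=\frac1{256\pi}.
\]
Take $L\ge8/c_1$. For $s\ge2S$, the first integral in \eq{riccati} and the Cauchy-Schwarz inequality give
\[
f'(s)\ge\frac{\psi(s,S'+s)^2}{s}\ge\frac{f(s)^2}{4s}.
\]
It follows that $\log((L-1)/2)\le4/c_1$, which is false for large $L$.
\end{proof}

\begin{lemma}
\label{lem:curve}
Let $0<a\le b$. There are a curve $z:[0,\Theta]\to\mathbb C$ of length at most $Cb$, with $z(0)=0$ and $|z|\le Ca$, and a time $0<t_*\le C\T(a,b)$, such that \eq{goursat} has a positive solution on $[0,t_*)\times[0,\Theta]$ and
\begin{equation}
\lim_{t\uparrow t_*}\frac{Y(t,\Theta)}{t_*-t}=c_2\in(0,\infty).
\label{zero}
\end{equation}
\end{lemma}

\begin{proof}
We first find a curve on an interval $[0,\theta_1]$, and a time $T_1\le C\T(a,b)$, such that the solution exists on $[0,T_1]\times[0,\theta_1]$ and
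\begin{equation}
\max_{0\le t\le T_1}|\Gamma(t,\theta_1)|>\frac1a .
\label{large}
\end{equation}
If $a^2\ge b$, then $a\ge1$. We take $\theta_1=0$ and $T_1=2/a$, for which $|\Gamma(T_1,0)|=2\sin(1/a)$. Otherwise we take the circle of Lemma~\ref{lem:circle}, with
\[
T=\T(a,b),\qquad \Theta_0=L^4b/a,\qquad r=a/L^2 .
\]
Here $r^2\Theta_0=ab$. Also $Tb/a$ equals $a^{-2}$ if $ab\le1$ and $(b/a^2)^{2/3}$ if $ab\ge1$, so it is at least $1$. The lemma therefore applies. It shows that $\Gamma$ is unbounded, so \eq{large} holds with $T_1=LT$ and some $\theta_1<L\Theta_0$. This curve has $|z|\le2a$ and length at most $L^3b$.

By Sard's theorem, there is a number $\varrho$ strictly between the two sides of \eq{large} such that $\varrho^2$ is a regular value of $|\Gamma(\cdot,\theta_1)|^2$. Let $t_*$ be the first time at which $|\Gamma(t,\theta_1)|=\varrho$, and put $\zeta=-\overline{\Gamma(t_*,\theta_1)}/\varrho^2$, so that $|\zeta|<a$. We extend the curve by the segment $z'=\zeta$ on $[\theta_1,\Theta]$, where $\Theta=\theta_1+1$. Differentiation shows that, on this segment,
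\[
Y(t,\theta)=Y(t,\theta_1)\left(1+(\theta-\theta_1)\re\left(\zeta\Gamma(t,\theta_1)\right)\right).
\]
The last factor is positive for $t<t_*$. At $(t_*,\Theta)$ it vanishes, and its $t$-derivative is $-\partial_t|\Gamma(t_*,\theta_1)|^2/2\varrho^2<0$.
\end{proof}

\subsection{Data that follow a curve}
\begin{lemma}
\label{lem:data}
Suppose that \eq{goursat} has a positive solution on $[0,T]\times[0,\Theta]$. There are Schwartz functions $u_0^\mu$ such that, as $\mu\downarrow0$,
\[
\An(u_0^\mu)\le\max|z|+O(\mu),\qquad \Bn(u_0^\mu)\le C\int_0^\Theta|z'|\,d\theta,
\]
where $C$ is numerical. For small $\mu$ the corresponding solution is smooth on $[0,T]$, and $X_\alpha(t,0)\to Y(t,\Theta)$ uniformly on $[0,T]$.
\end{lemma}

\begin{proof}
In this proof, the constants in $O(\cdot)$ may depend on $z$, $Y$ and $T$. Fix a Schwartz function $\Psi$ with Fourier support in $[1,2]$ and $\Psi'(0)=1$. Let
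\[
F(x)=\int_0^\Theta z'(\theta)\,\ell\,\Psi(x/\ell)\,d\theta,\qquad \ell=e^{-\theta/\mu},\qquad u_0^\mu=\re F .
\]
Then $F=u_0^\mu+i\Hi[u_0^\mu]$, and the bound on $\Bn$ follows from the triangle inequality. By \eq{omegaf},
\[
\omega_j(Z(0))\le C\int_0^\Theta|z'|\min\{2^j/\ell,\ell/2^j\}\,d\theta,
\]
so $a_0=O(\mu)$ and $b_0=O(1)$ in Lemma~\ref{lem:rep}.

For an interval $I$, let $d=\max_{x\in I}|x|$ and $\theta(I)=\min\{\Theta,\mu\log^+(1/d)\}$. If $\ell\ge d$, then $\Psi[I/\ell]=1+O(d/\ell)$. If $\ell\le d$, then $\Psi[I/\ell]=O(\ell/d)$, because either $|I|\ge d/2$ or $I\subset\{|x|\ge d/2\}$. Integrating in $\theta$, we get
\begin{equation}
Z(0,I)=F[I]=z(\theta(I))+O(\mu),
\label{follow}
\end{equation}
which proves the bound on $\An$. Along any chain, $\theta_l=\theta(I_l)$ is nonincreasing, vanishes for large $l$, and satisfies $\theta_l-\theta_{l+1}\le\mu\log3$.

Let $E(t)$ be the supremum of $|\log J(t,I_j)-\log Y(t,\theta_j)|$ over $\alpha$ and $j$. As long as $E\le1$ and $t\le T$, Lemma~\ref{lem:rep} applies for small $\mu$. In particular $Z$ is bounded, so the solution remains smooth.

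We make three changes in the sum in \eq{rep}. Replacing $J(t,I_l)$ by $Y(t,\theta_l)$ costs $O(E)$, since $b_0=O(1)$. Replacing $Z(0,I_l)$ by $z(\theta_l)$ costs $O(\mu)$, by \eq{follow} and summation by parts, since $Y(t,\theta_l)^{-2}$ has bounded variation in $l$. Replacing the resulting Riemann sum by the integral in \eq{goursat2} costs $O(\mu)$. Since $(\log J)_t=\re Z$, we get
\[
E(t)\le O(1)\int_0^t\left(E(t')+\mu\right)dt' .
\]
Hence $E=O(\mu)$ on $[0,T]$. It remains to take $\alpha=0$ and let $j\to-\infty$.
\end{proof}

\subsection{Wave breaking}
These solutions compress a neighborhood of one particle very strongly just before $t_*$. We place a small wave packet there and show that it breaks. The packet will satisfy an equation of the form
\begin{equation}
v_t+\kappa(t)vv_y+(gv)_y=\Hi[v],
\label{packet}
\end{equation}
where $\kappa>0$ is continuous and $g(t,y)$ is smooth, with $g(t,0)=0$ and $|\partial_y^ng|\le M$ for $n=1,2,3$. We write
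\[
m=-\min_yv_y,\qquad N=\left(\|v\|_{H^1}\|v\|_{H^2}\right)^{1/2}.
\]

\begin{lemma}
\label{lem:break}
There is a numerical constant $C_0$ with the following property. Let $v$ be a smooth solution of \eq{packet} on $[t_1,t_2]$, where $\kappa\ge\kappa_0>0$. Suppose that
\begin{equation}
\kappa_0m>C_0M,\qquad \kappa_0m^2>C_0(1+M)N
\label{crit}
\end{equation}
at $t=t_1$. Then, almost everywhere on $[t_1,t_2]$,
\begin{equation}
m'\ge\frac78\kappa m^2,\qquad \left(\log\frac N{m^2}\right)'\le-\frac18\kappa m .
\label{growth}
\end{equation}
In particular, $\int_{t_1}^{t_2}\kappa\,dt<2/m(t_1)$.
\end{lemma}

\begin{proof}
We have $\|v\|_{L^\infty}\le N$ and $\|\Hi[v_y]\|_{L^\infty}\le N$. The function $m$ is Lipschitz, and for almost every $t$ its derivative is the value of $-v_{ty}$ at a minimum point of $v_y$ \cite{CE}. Therefore
\[
m'\ge\kappa m^2-2Mm-(1+M)N .
\]
In the energy identities for $v_y$ and $v_{yy}$, the nonlinear terms are $-\frac12\kappa\int v_y^3$ and $-\frac52\kappa\int v_yv_{yy}^2$. The terms containing $g$ can be integrated by parts with a cutoff, since $|g|\le M|y|$. We get
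\[
(\log\|v\|_{H^1})'\le\frac12\kappa m+CM,\qquad (\log\|v\|_{H^2})'\le\frac52\kappa m+CM,
\]
so that
\begin{equation}
(\log N)'\le\frac32\kappa m+CM .
\label{Ngrowth}
\end{equation}
If $C_0$ is large, then \eq{crit} implies \eq{growth}, and \eq{growth} preserves \eq{crit}. The last statement follows by integrating $(1/m)'\le-\frac78\kappa$.
\end{proof}

We now complete the proof of Theorem~\ref{th:main}(ii) in three steps.

\emph{The limiting packet.}
Fix a real Schwartz function $v_*$ whose Fourier transform vanishes near the origin, with $\min v_*'=-1$. Let $v$ solve \eq{packet} with $g=0$ and $v(0)=e^{-t_1\Hi}v_*$. Suppose that
\begin{equation}
\int_0^{t_1}\kappa\,dt<\eta,\qquad \kappa>\kappa_0\ \text{ on }[t_1,t_2],\qquad \int_{t_1}^{t_2}\kappa\,dt>4,
\label{kappa}
\end{equation}
where $\eta$ is small and $\kappa_0$ is large, both depending only on $v_*$. The $H^3$ energy estimate and Duhamel's formula show that $v$ is smooth on $[0,t_1]$ and $\|v(t_1)-v_*\|_{H^2}\le C\eta$. Thus $m(t_1)\ge1/2$, and \eq{crit} holds with $M=0$.

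By Lemma~\ref{lem:break}, $v$ ceases to be smooth at a time $t_3<t_2$. We must have $\int_{t_1}^{t_3}\kappa m\,dt=\infty$, since otherwise \eq{Ngrowth} would bound $\|v_y\|_{L^\infty}$. Hence \eq{growth} gives
\begin{equation}
m\to\infty,\qquad N/m^2\to0\qquad\text{as } t\uparrow t_3 .
\label{limit}
\end{equation}

We also need the fact that $y\,\partial_y^nv$, for $n=1,2,3$, is bounded in $L^2$ on compact subintervals of $[0,t_3)$. This follows from energy estimates with the weights $\phi=\min\{|y|,R\}$, which are uniform in $R$ because of Calder\'on's inequality \cite{C}
\[
\|\phi\Hi[f_y]-\Hi[\phi f_y]\|_{L^2}\le C\|\phi'\|_{L^\infty}\|f\|_{L^2}.
\]

\emph{The background.}
Take $z$, $Y$ and $t_*$ from Lemma~\ref{lem:curve}, and put $t_1=t_*-C_2\rho$. By \eq{zero}, as $\rho\downarrow0$,
\[
\rho\int_0^{t_1}Y(t,\Theta)^{-2}\,dt\to\frac1{c_2^2C_2},\qquad
\inf_{t_1\le t<t_*}\rho Y(t,\Theta)^{-2}\to\infty,
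\]
while $\int_{t_1}^{t_*}Y(t,\Theta)^{-2}\,dt=\infty$. We may therefore choose $C_2$ large, then $\rho\le a$ small, and then $t_2<t_*$, so that \eq{kappa} holds for $\rho Y(t,\Theta)^{-2}$.

By Lemma~\ref{lem:data}, there is a smooth solution $u$ on $[0,t_2]$, with Schwartz data $u_0$ satisfying $\An(u_0)\le Ca$ and $\Bn(u_0)\le Cb$, such that \eq{kappa} holds for
\[
\kappa=\rho J^{-2},\qquad J(t)=X_\alpha(t,0).
\]
We fix this solution and the corresponding limiting packet $v$, and we write $x_0(t)=X(t,0)$.

\emph{Inserting the packet.}
For $0<\lambda\le1$, let $u^\lambda$ be the solution with the Schwartz data
\[
u_0(x)+\rho\lambda v(0,x/\lambda).
\]
These data still satisfy $\An\le Ca$ and $\Bn\le Cb$. Suppose that $u^\lambda$ is smooth on $[0,t_2]$ for a sequence $\lambda\to0$. Define $v^\lambda$ by
\[
u^\lambda(t,x)=u(t,x)+\frac{\rho\lambda}{J}\,v^\lambda(t,y),\qquad y=\frac{x-x_0}{\lambda J}.
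\]
Since $J_t=u_x(t,x_0)J$, the function $v^\lambda$ solves \eq{packet} with $v^\lambda(0)=v(0)$ and
\[
g=g^\lambda=\frac{u(t,x_0+\lambda Jy)-u(t,x_0)}{\lambda J}-u_x(t,x_0)\,y .
\]
The first three $y$-derivatives of $g^\lambda$ are bounded by a constant $M$ independent of $\lambda$. They tend to zero pointwise as $\lambda\to0$, and so does $g^\lambda$.

By \eq{limit}, there is a time $t_4\in(t_1,t_3)$ at which $v$ satisfies \eq{crit} with this $M$, and $2/m(t_4)<\int_{t_3}^{t_2}\kappa\,dt$. On $[0,t_4]$, the difference $w=v^\lambda-v$ satisfies
\[
\frac d{dt}\|w\|_{H^2}\le C'\left(1+\|w\|_{H^2}\right)\|w\|_{H^2}+\|(g^\lambda v)_y\|_{H^2},\qquad w(0)=0,
\]
where $C'$ is independent of $\lambda$. The last term tends to zero in $L^1(0,t_4)$, by the weighted bounds on $v$ and dominated convergence. Thus $v^\lambda(t_4)\to v(t_4)$ in $H^2$.

For small $\lambda$, the strict inequalities at $t_4$ therefore hold for $v^\lambda$ as well. This contradicts Lemma~\ref{lem:break} on $[t_4,t_2]$. Hence, for all small $\lambda$, the slope of $u^\lambda$ becomes unbounded by the time $t_2<t_*\le C\T(a,b)$. This proves Theorem~\ref{th:main}(ii).

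\section{Relation to the normal form transformation}

Hunter and Ifrim \cite{HI} remove the quadratic term from \eq{bh} by introducing the coordinate $\xi=x+\eps h$, in place of a normal form transformation of the dependent variable of the type used by Shatah \cite{S}. Lemma~\ref{lem:lag} gives this coordinate a mechanical meaning. With $\eps=1$, along a particle path we have
\[
\xi=X+X_{tt},\qquad \xi_t=D\circ X .
\]
Thus $\xi$ is the center about which the particle oscillates, and $D$ is the drift velocity of that center. The drift is quadratic in $u$, but its rate of change along the path is cubic. This is what makes the forcing in the first equation of \eq{nf} cubic. No derivatives are lost, because \eq{nf} is an ordinary differential equation for difference quotients.

Summing \eq{area} along a chain gives
\[
\gamma(I_j)=-\sum_{l\ge j}\left(q\,\delta p-p\,\delta q\right)(I_l,I_{l+1})+O\Big(\sum_l\beta_l^2\Big).
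\]
Up to the error term, the gradient of the drift is therefore minus twice the signed area swept out by $Z$ as the scale decreases. A curve of length $b$ in a disc of radius $a$ can sweep out an area of the order $ab$, and no more. A strain of this size collapses an interval in a time of the order $(ab)^{-1}$ if it is weak. If it is strong, then $J_{ttt}\approx\gamma J$ and the time is of the order $(ab)^{-1/3}$. These are the first two regimes of Theorem~\ref{th:main}.

\end{document}
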